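\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage{amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cory}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{ques}[theo]{Question}
\newtheorem{nota}[theo]{Notation}

\DeclareMathOperator{\si}{SI}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hf}{\tfrac12}
\newcommand{\cZ}{\mathcal Z}

\title{Maximal self-intersection numbers of curves\\ on surfaces with boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest self-intersection number of a curve of combinatorial
length $L$ on an oriented surface with boundary whose fundamental group has
rank $n\ge2$. We prove the bound $\frac{n-1}{2n}L^2+\frac Ln-1$ and find the
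cases of equality; for $n=2$ this is the bound of Chas and Phillips for the
doubly-punctured plane. At the lengths where the bound is not attained, the
maximum is $\frac{n-1}{2n}L^2-\frac\rho nL$ plus an eventually periodic function
of $L$, where the integer $\rho$ can be read off from the gluing pattern of the
surface. In particular the maximum, divided by $L^2$, tends to
$\frac{n-1}{2n}$, which answers a question of Chas and Phillips. When opposite
sides are glued we compute the maximum exactly for all $n$ and $L$. For the
doubly-punctured plane we list the extremal words of odd length.
\end{abstract}

\section{Introduction}

Let $S$ be a compact, connected, oriented surface with non-empty boundary and
Euler characteristic $\chi<0$, and put $n=1-\chi$. Fix $n$ disjoint arcs that
cut $S$ into a disc. The dual loops $a_1,\dots,a_n$ generate $F=\pi_1S$ freely.
The generators and their inverses are called \emph{letters}. The inverse of a
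letter $x$ is written $\bar x$, or as a capital in explicit words. Label each of
the $2n$ sides of the disc by the letter that leaves through it. The
counterclockwise order of the labels is the \emph{surface word}; thus $aAbB$
describes the doubly-punctured plane and $abAB$ the punctured torus. We use this
order to identify the letters with $\Z/2n$, so that $x+n$ is the letter opposite
to $x$.

Non-trivial free homotopy classes of closed curves correspond to reduced cyclic
words $w$. The \emph{length} $L$ of $w$ is its number of letters, and $w$ is
\emph{primitive} if it is not a proper power. Let $\si(w)$ be the least number
of double points of a generic curve in the class, and let $\si_{\max}(L)$ be the
largest value of $\si$ on words of length $L$.

For the doubly-punctured plane, Chas and Phillips \cite{pants} proved that
$\si_{\max}(L)\le L^2/4+L/2-1$ and found the words of even length that attain
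this bound. They conjectured the value $(L^2-1)/4$ for odd $L$, and Diop and
Gaye \cite{dg} established it. Here we treat all surfaces with boundary and all
surface words. The answer is governed by the curves that cross the disc only
from a side to the opposite side.

\begin{defi}\label{straight}
Let $\sigma$ be the permutation $\sigma(x)=\bar x+n$ of the letters. Each cycle
$v$ of $\sigma$ is a reduced cyclic word. Since
$\sigma(\overline{\sigma x})=\bar x$, the inverse word $\bar v$ is also a cycle
of $\sigma$, and as a set $\bar v=v+n$. We have $\bar v\ne v$, because no
non-trivial element of a free group is conjugate to its inverse. We call the
pair $\gamma=\{v,\bar v\}$ a \emph{straight curve}, and write $\ell(\gamma)$ for
the length of $v$. Every generator belongs to exactly one straight curve, so
$\sum_\gamma\ell(\gamma)=n$. A length $L$ is \emph{exceptional} if there is only
one straight curve and $n$ divides $L$.
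\end{defi}

\begin{theo}\label{bound}
Let $w$ be a reduced cyclic word of length $L\ge2$.
\begin{enumerate}[(1)]
\item $\displaystyle \si(w)\le \frac{n-1}{2n}L^2+\frac Ln-1$.
\item For $L\ge3$, equality holds if and only if $L$ is exceptional and $w$ is
$v^{L/n}$ or $\bar v^{L/n}$, where $\{v,\bar v\}$ is the straight curve.
\item Every $S$ other than the punctured torus has a surface word with only one
straight curve.
\end{enumerate}
\end{theo}

At the other lengths the linear term is different.

\begin{defi}\label{alt}
Given a straight curve $\{v,\bar v\}$, mark the letters of $v$ and $\bar v$ in
the surface word. The curve is \emph{alternating} if
\begin{enumerate}[(i)]
\item the marked letters belong alternately to $v$ and to $\bar v$, and
\item for each unmarked letter $x$, the number of marked letters between $x$ and
$\bar x$ is odd.
\end{enumerate}
We denote by $\rho$ the number of alternating straight curves.
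\end{defi}

\begin{theo}\label{main}
For every surface word there is an eventually periodic function $c(L)$ such that
\[
\si_{\max}(L)=\frac{n-1}{2n}L^2-\frac{\rho}{n}L+c(L)
\]
for all lengths $L$ that are not exceptional. The maximum over primitive words
is given by a formula of the same form, with the same $\rho$, for all $L$.
\end{theo}

\begin{cory}\label{limit}
For large $L$, the function $\si_{\max}(L)$ agrees with a quadratic polynomial
on each residue class modulo some integer. For every surface word,
\[
\lim_{L\to\infty}\frac{\si_{\max}(L)}{L^2}=\frac{n-1}{2n}=\frac{\chi}{2\chi-2}.
\]
\end{cory}

\begin{ex}
Suppose that rotation by $n$ commutes with inversion and that $\sigma$ has no
fixed point. Then the cycles of $\sigma$ have length two. Condition (i) fails
for them, so $\rho=0$. This applies to the $n$-punctured plane
$a_1A_1\cdots a_nA_n$ for even $n$, and to the genus $g$ word
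$a_1b_1A_1B_1\cdots a_gb_gA_gB_g$ for even $g$.

For odd $g$, the $a_i$ form one cycle and the $b_i$ another, and $\rho=2$. On
the $n$-punctured plane with $n$ odd, the $a_i$ form one cycle and $\rho=1$.
Hence on the $n$-punctured plane
\[
\si_{\max}(L)-\frac{n-1}{2n}L^2=
\begin{cases}
O(1)& n \text{ even},\\
L/n-1& n \text{ odd},\ n\mid L,\\
-L/n+O(1)& n\text{ odd},\ n\nmid L.
\end{cases}
\]
\end{ex}

When opposite sides are glued, $\sigma$ is the identity and $\rho=n$. These
words give surfaces of every positive genus with one or two boundary components,
and for them we can compute the maximum at every length.

\begin{theo}\label{symmetric}
Consider the surface word $a_1\cdots a_nA_1\cdots A_n$. Let $L\ge2$, and let $j$
be the remainder of $L$ modulo $n$. The largest self-intersection number of a
primitive word of length $L$ is
\[
\frac{n-1}{2n}L^2-L+1-\frac{j(n-j)}{2n},
\]
and $\si_{\max}(L)$ is the larger of this number and $L-1$.
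\end{theo}

The odd-length conjecture of \cite{pants} also predicts the extremal words. Its
list is complete exactly when $3$ does not divide $L$.

\begin{theo}\label{odd}
On the doubly-punctured plane, the words of odd length $L$ with
self-intersection number $\si_{\max}(L)=(L^2-1)/4$ are the words of that length
among
\[
a(aB)^j,\quad (aB)^jB,\quad A(Ab)^j,\quad (Ab)^jb\qquad(j\ge0)
\]
and their cubes.
\end{theo}

\subsection{Questions and related results}

Chas and Phillips ask in \cite[\S1.1]{pants} whether $\si_{\max}(L)/L^2$
converges on a general surface with boundary, what the limit is, and whether the
limit tends to $1/2$ with the genus. Corollary~\ref{limit} answers all three
questions. It also shows that polynomial formulas, which their experiments did
not detect, exist on residue classes for large $L$. To our recollection the
question was later restated as a conjecture, with a limit depending only on
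$\chi$. We claim no priority for predicting the value, but we know of no earlier
proof. See \cite{survey} for a survey of the subject.

The sharp results known to us concern $n=2$; the bound given in \cite{pants} for
general $n$ is $L(L-1)/2$. Theorem~\ref{symmetric} extends the formula for
primitive words on the punctured torus in \cite{torus}. On the doubly-punctured
plane, Diop and Gaye \cite{dg} bound the self-intersection number of a geodesic
with $2N$ syllables by $N(L-N)$. The value $(L^2-1)/4$ in Theorem~\ref{odd} is
theirs, and what we add is the list of words. Exact values for primitive words
on that surface are stated in Joshi's talk \cite{joshi}. Typical words, as
opposed to extremal ones, are treated by Chas and Lalley \cite{cl}.

Our starting point is the linking criterion of Cohen and Lustig \cite{col}; see
also the appendix of \cite{cmp}. We count all pairs of lifts that meet, by the
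Euler characteristic computation familiar from Stallings' fibre products of
graphs \cite{st}. The rest of the paper studies the pairs that meet without
linking.

We do not obtain a closed formula for $c(L)$ in general.

\begin{ques}
What are the period and the values of $c(L)$ on the $n$-punctured plane for
$n\ge3$?
\end{ques}

\section{A tree model}\label{model}

The surface word is fixed from now on, and constants may depend on it.

\subsection{Contacts and tangencies}

The surface retracts onto the rose formed by the loops $a_i$. The universal
cover of the rose is a planar tree on which $F$ acts freely, with one orbit of
vertices. The edges leaving any vertex are labelled counterclockwise by $\Z/2n$,
and the ends of the tree are cyclically ordered.

Let $w=x_1\cdots x_L$ be primitive. A \emph{lift} of $w$ is a bi-infinite path
in the tree that spells $w$ periodically. We use two standard facts.
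\begin{itemize}
\item The number $\si(w)$ is the number of $F$-orbits of unordered pairs of
lifts whose pairs of ends are linked \cite{col}.
\item For primitive $u$ and $r\ge1$, we have $\si(u^r)=r^2\si(u)+r-1$
\cite{gs}.
\end{itemize}

By \emph{position} $i\in\Z/L$ we mean the place between $x_i$ and $x_{i+1}$. Its
\emph{chord} is the pair $\{\bar x_i,x_{i+1}\}\subset\Z/2n$. Since $w$ is
primitive and not conjugate to its inverse, exactly $L$ lifts pass through a
given vertex, one for each position. The chord records the two edges that the
lift uses there. Let $m_j$ be the number of occurrences of $a_j^{\pm1}$ in $w$.
Then exactly $m_j$ lifts contain a given edge labelled $a_j$.

Distinct lifts cannot share a ray, by periodicity. So if they meet, they meet in
a finite segment, possibly a single vertex. A \emph{contact} is an $F$-orbit of
unordered pairs of distinct lifts that meet. It is a \emph{crossing} if the ends
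are linked and a \emph{tangency} otherwise. Let $\tau(w)$ be the number of
tangencies.

Two distinct positions determine a contact: place the corresponding lifts
through one vertex. If the two chords have four distinct endpoints, the lifts
meet only at that vertex. If moreover the chords are unlinked, we call them
\emph{disjoint}. Distinct pairs of positions with disjoint chords give distinct
tangencies.

\begin{prop}\label{count}
If $w$ is primitive, then $\si(w)=\sum_{i<j}m_im_j-\tau(w)$.
\end{prop}

\begin{proof}
An element of $F$ preserving a pair of distinct lifts that meet preserves a
finite segment, so it is trivial. Hence the common segments, one for each
contact, have in total $\binom L2$ vertices and $\sum_j\binom{m_j}2$ edges. A
segment has one more vertex than it has edges, so the number of contacts is
\[
\binom L2-\sum_j\binom{m_j}2=\sum_{i<j}m_im_j .
\]
Linked lifts must meet, so exactly $\si(w)$ of the contacts are crossings.
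\end{proof}

For any word $w$ of length $L$, define its \emph{deficit} to be
$\Delta(w)=\frac{n-1}{2n}L^2-\si(w)$. It lies in $\frac1{2n}\Z$. For primitive
$w$ and $u$, Proposition~\ref{count} and the formula for powers become
\begin{align}
\Delta(w)&=\frac12\sum_{j=1}^n\Bigl(m_j-\frac Ln\Bigr)^2+\tau(w)\ \ge\ 0,
\label{deficit}\\
\Delta(u^r)&=r^2\Delta(u)-r+1.\label{power}
\end{align}

\subsection{The general bound; proof of Theorem~\ref{bound}}

\begin{proof}[Proof of Theorem~\ref{bound}, (1) and (2)]
Write $w=u^r$, with $u$ primitive of length $p$. If $p<n$, we use
$\si(u)\le\binom p2$ to get
\[
\si(w)\le\frac{L^2-rL}2+r-1=
\frac{n-1}{2n}L^2+\frac Ln-1-\Bigl(r-\frac Ln\Bigr)\Bigl(\frac L2-1\Bigr).
\]
Since $r>L/n$, the bound holds, and it is strict for $L\ge3$.

If $p\ge n$, then \eqref{deficit} and \eqref{power} give
$\Delta(w)\ge1-r\ge1-L/n$, which is the bound. Equality means that $p=n$ and
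$\Delta(u)=0$. By \eqref{deficit}, this says that the $n$ chords of $u$ use each
letter once and are pairwise linked. Each chord then has $n-1$ letters on either
side, so it joins opposite letters. Thus $u$ is a cycle of $\sigma$ of length
$n$. Conversely, such a cycle has $\Delta(u)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}, (3)]
Straight curves are the components of the graph in which each letter $x$ is
joined to $\bar x$ and to $x+n$. Write a surface word as $xPyQ$, with $x$ and
$y$ opposite. With two new generators $c,d$, form
\[
x\,cd\,P\,CD\,y\,Q\qquad\text{or}\qquad x\,cC\,P\,dD\,y\,Q.
\]
In the graph, the edge between the opposite letters $x,y$ is replaced by the
path $x,C,c,D,d,y$ or the path $x,d,D,c,C,y$, and nothing else changes. So the
number of straight curves is preserved.

Boundary components are obtained by connecting, for every letter $z$, the gap
before $z$ to the gap after $\bar z$. The first operation splits two gaps into
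three each. The gaps before and after $cd$ are connected through the gap inside
$CD$, and those before and after $CD$ through the gap inside $cd$. So this
operation preserves the number $b$ of boundary components, and therefore raises
the genus $g$ by one. The second operation raises $b$ by two and preserves $g$.

The words $aA$, $aAbB$ and $abAcBdCD$ have $(g,b)=(0,2)$, $(0,3)$ and $(2,1)$.
Each has just one straight curve, namely $a$, $aB$ and $aCDb$. From these the
two operations produce every type with $\chi<0$ except $(1,1)$.
\end{proof}

\section{Upper bounds for primitive words}\label{upper}

\subsection{Turns and runs}

Let $w$ be primitive. Since it is reduced, we can write
$x_{i+1}=\sigma(x_i)+d_i$ with $|d_i|<n$. If $d_i=0$, the chord at position $i$
is a \emph{diameter} $\{x,x+n\}$. Otherwise we call the position a \emph{turn},
and we call the turn \emph{sharp} if $|d_i|\ge2$. A primitive word without turns
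is a cycle of $\sigma$.

Suppose that $w$ has a turn. The turns cut it into \emph{runs}
$x,\sigma x,\dots,\sigma^{p-1}x$, where $x$ is the \emph{direction} of the run
and $p$ is its length. We regard a turn $d_i$ of sign $\epsilon$ as $|d_i|$ unit
turns of sign $\epsilon$, separated by runs of length zero with directions
$\sigma(x_i)+\epsilon,\dots,\sigma(x_i)+d_i-\epsilon$.

A run is then described by $(x,p,\epsilon,\epsilon')$, where $\epsilon$ and
$\epsilon'$ are the signs of the unit turns before and after it. The next run
has direction $\sigma^px+\epsilon'$. We call the run a \emph{U-run} if
$\epsilon=\epsilon'$ and a \emph{Z-run} otherwise. Runs of length zero are
U-runs.

The half-integers modulo $2n$ are the \emph{corners}. We say that the run
$(x,p,\epsilon,\epsilon')$
\begin{equation}\label{leads}
\text{leads from the corner } x-\epsilon/2
\text{ to the corner } \sigma^px+\epsilon'/2 .
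\end{equation}
Each run starts at the corner where the previous one ends.

A \emph{line} is a lift of a straight curve. Every edge of the tree lies on
exactly one line. For each $\gamma=\{v,\bar v\}$ choose one of the two cycles,
say $v$, to orient the lines over $\gamma$. Call their left side \emph{upper}
and their right side \emph{lower}. The stabilizer of such a line $\Lambda$
translates it by the multiples of $\ell(\gamma)$.

A run whose direction is in $v\cup\bar v$ is said to lie \emph{on} $\gamma$. It
lifts to an interval of $\Lambda$, unique up to these translations. The
corresponding lift of $w$ meets $\Lambda$ exactly in this interval, and it
continues in two \emph{tails} attached at the endpoints. A tail lies to the left
of the direction of travel exactly when the adjacent unit turn is positive. Thus
a Z-run has one tail on each side. A U-run has both tails on the same side, and
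we call it upper or lower accordingly. The upper U-runs are those with positive
signs and direction in $v$, and those with negative signs and direction in
$\bar v$.

\begin{lem}\label{pairs}
Consider two lifted runs $[a,b]$ and $[a',b']$ on a line. In each of the
following cases the two lifts of $w$ meet exactly in $[a,b]\cap[a',b']$.
\begin{enumerate}[(i)]
\item Two translates of a Z-run with $a<a'<b<b'$ give a tangency.
\item Two U-runs on the same side with $a<a'<b<b'$ give a crossing.
\item A U-run $[a,b]$ and a Z-run with $a<a'<b'<b$ give a crossing.
\item A U-run $[a,b]$ and a run with $a'<a<b'$, whose tail at $b'$ is on the
side opposite to the U-run, give a tangency. So do a U-run $[a,b]$ and a run
with $a'<b<b'$ whose tail at $a'$ is on the opposite side.
\end{enumerate}
\end{lem}

\begin{proof}
Tails attached at different vertices, or on different sides, do not meet off the
line. Their ends occur in the following cyclic order: the upper tails by
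increasing point of attachment, then the lower tails by decreasing point of
attachment. This gives (i)--(iii). In (iv), neither tail of the second run is
attached to $[a,b]$ on the side of the U-run. So neither of its ends lies
between the two ends of the first lift.
\end{proof}

\begin{lem}\label{types}
If $w$ has $t\ge1$ turns, every contact is of exactly one of three types.
\begin{enumerate}[(A)]
\item Both lifts turn at some common vertex. There are at most $\binom t2$ such
contacts.
\item The lifts share only one vertex, and at least one of the two chords there
is a diameter. Such a contact can be a tangency only if the other chord belongs
to a sharp turn.
\item The common segment is the intersection of two lifted runs of positive
length that lie on one line and have four distinct endpoints.
\end{enumerate}
\end{lem}

\begin{proof}
A contact of type (A) is determined by a pair of turns. The chord of a non-sharp
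turn has the form $\{x,x+n-1\}$. Like a diameter, it is linked with every
diameter with which it shares no endpoint, and this proves the assertion in (B).

Finally, suppose that a contact contains an edge and is not of type (A). At an
interior vertex of the common segment the two chords coincide, so neither lift
turns there. The segment therefore lies in a line and is the intersection of two
runs. A common endpoint of these runs would make the contact of type (A).
\end{proof}

\subsection{The number of turns}

\begin{nota}
For a primitive word, put $k=L/n$ and $\mu=\max_j|m_j-k|$. Let $t$ be the number
of turns and $s$ the number of sharp turns. Let $\tau_0$ be the number of
unordered pairs of turns with disjoint chords.
\end{nota}

\begin{lem}\label{turns}
We have $\ 2\tau(w)\ge s(k-n\mu)\ $ and $\ t\le n^2(\mu+s+\sqrt{\tau_0})$.
\end{lem}

\begin{proof}
Let $m(x)$ be the number of chords with endpoint $x$. It equals $m_j$ for
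$x=a_j^{\pm1}$, so $|m(x)-k|\le\mu$.

Strictly on one side of the chord of a sharp turn there is a set $J$ of $n+1$
letters. The number of chords with both endpoints in $J$ is at least
\[
\frac12\Bigl(\sum_{x\in J}m(x)-\sum_{x\notin J}m(x)\Bigr)
\ge\frac{(n+1)(k-\mu)-(n-1)(k+\mu)}2=k-n\mu .
\]
All these chords are disjoint from the sharp one. Summing over the sharp turns
counts each pair at most twice, which proves the first inequality.

Let $y_x$ be the number of positions with chord $\{x,x+n-1\}$, and put
$\eta_x=y_x-y_{x+n}$. Let $s_x$ be the number of sharp turns whose chord ends at
$x$. The non-sharp turns contribute $y_x+y_{x+n+1}$ to $m(x)$, and diameters
contribute equally to $m(x)$ and $m(x+n)$. Hence
\begin{equation}\label{eta}
m(x)-m(x+n)=\eta_x-\eta_{x+1}+s_x-s_{x+n}.
\end{equation}
So $|\eta_x-\eta_{x+1}|\le2\mu+s$. Since $\eta_{x+n}=-\eta_x$, it follows that
$|\eta_x|\le n(\mu+s/2)$. The chords counted by $y_x$ are disjoint from those
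counted by $y_{x+n}$, so $\min(y_x,y_{x+n})\le\sqrt{\tau_0}$. Therefore
\[
t=s+\sum_{x=1}^n(y_x+y_{x+n})\le s+n^2(\mu+s/2)+2n\sqrt{\tau_0}.
\]
This implies the second inequality, because $n\ge2$.
\end{proof}

\subsection{Tangencies along alternating curves}

In the next two lemmas $w$ is primitive and has a turn, and
$\gamma=\{v,\bar v\}$ is alternating.

\begin{lem}\label{colour}
The word $w$ has equally many upper and lower U-runs on $\gamma$.
\end{lem}

\begin{proof}
Colour a corner white if the nearest marked letter before it is in $v$, and
black otherwise. By Definition~\ref{alt}(i), the colour changes from black to
white at the letters of $v$, from white to black at those of $\bar v$, and
nowhere else. In particular each unmarked letter has a colour.

Rotation by $n$ exchanges $v$ and $\bar v$, so it reverses colours. By
Definition~\ref{alt}(ii), inversion reverses the colours of unmarked letters.
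Thus $\sigma$ preserves the colours of unmarked letters. It also preserves $v$
and $\bar v$, so $x\pm\hf$ and $\sigma x\pm\hf$ have the same colour for every
$x$.

By \eqref{leads}, an upper U-run on $\gamma$ leads from black to white, a lower
one leads from white to black, and all other runs preserve the colour. The lemma
follows because the word is cyclic.
\end{proof}

\begin{lem}\label{cost}
There are at least $k-\mu-t$ tangencies with the following property. Either the
common segment has positive length and lies in a line over $\gamma$, or it is a
single vertex, at which one lift turns and the other follows a line over
$\gamma$.
\end{lem}

\begin{proof}
Such a tangency determines its line, its two runs and their relative position,
up to the action of $F$. So we may count pairs of lifted runs on one line
$\Lambda$, up to translation by multiples of $\ell=\ell(\gamma)$.

There are at most $t$ runs of positive length on $\gamma$, and their lengths add
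up to at least $\ell(k-\mu)$. It is therefore enough to assign to each such run
$Y$, of length $p$, at least $\lceil p/\ell\rceil-1$ tangencies, using no
tangency twice.

If there is no U-run on $\gamma$, pair a lift of $Y$ with its translates by
$j\ell$, for $0<j\ell<p$, and apply Lemma~\ref{pairs}(i).

Otherwise, by Lemma~\ref{colour}, we can fix on $\Lambda$ an upper U-run
$U^+=[a^+,b^+]$ and a lower U-run $U^-=[a^-,b^-]$. They may have length zero.
Use the first of the following rules that applies.
\begin{itemize}
\item If the tail at the larger endpoint of $Y$ is lower, pair $U^+$ with the
translates of $Y$ that contain $a^+$ in their interior.
\item If the tail at the smaller endpoint of $Y$ is lower, pair $U^+$ with the
translates that contain $b^+$ in their interior.
\item If both tails of $Y$ are upper, pair $U^-$ with the translates that
contain $a^-$ in their interior.
\end{itemize}
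The run $Y$ has $p-1$ interior vertices, so there are at least
$\lfloor(p-1)/\ell\rfloor=\lceil p/\ell\rceil-1$ such translates. Each gives a
tangency of the required kind, by Lemma~\ref{pairs}(iv).

A pair could be used twice only if it consisted of translates of $U^+$ and
$U^-$. The smaller endpoint of each would then be interior to the other, which
is impossible.
\end{proof}

Define the \emph{excess} of a word of length $L$ to be
$E(w)=\Delta(w)-\rho L/n$.

\begin{prop}\label{stability}
The excess is bounded below on primitive words. For every $K$, the quantities
$t$ and $\mu$ are bounded on the set of primitive words with $E(w)\le K$.
\end{prop}

\begin{proof}
Let $E(w)\le K$. Discarding finitely many words, we may assume that $L$ is
large; in particular $w$ has a turn. Since $\rho\le n$, equation \eqref{deficit}
gives $\mu^2/2+\tau(w)\le L+K$. So $k-n\mu\ge k/2$ for large $L$, and
Lemma~\ref{turns} gives $s\le4(L+K)/k\le5n$.

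The tangencies of Lemma~\ref{cost} for different alternating curves are
distinct, and none of them is counted by $\tau_0$. Thus
$\tau(w)\ge\tau_0+\rho(k-\mu-t)$. By \eqref{deficit} and Lemma~\ref{turns},
\[
E(w)\ge\frac{\mu^2}2+\tau_0-\rho(\mu+t)
\ge\frac{\mu^2}2+\tau_0-n\mu-n^3\bigl(\mu+5n+\sqrt{\tau_0}\bigr).
\]
The right side is bounded below, and it tends to infinity with $\mu+\tau_0$.
Taking $K=0$ proves the first assertion. For any $K$ we obtain bounds on $\mu$
and $\tau_0$, and hence on $t$.
\end{proof}

\section{Lower bounds for the maximal self-intersection number}\label{lower}

We now construct primitive words of every large length with bounded excess.
Lemma~\ref{pairs} indicates how: the Z-runs should be short, and the U-runs on a
straight curve should have nearly equal lengths and lie on the same side. We
show that Lemma~\ref{colour} is the only obstruction to this.

\subsection{Walks on the corners}

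Define a weighted directed graph $\Gamma$ whose vertices are the corners. For
each letter $x$ and each $\epsilon=\pm1$ it has
\begin{itemize}
\item a \emph{slide} from $x+\epsilon/2$ to $\sigma x+\epsilon/2$, of weight
$1$;
\item a \emph{jump across $x$ of sign $\epsilon$}, from $x-\epsilon/2$ to
$x+\epsilon/2$, of weight $0$.
\end{itemize}

Let $H$ be the directed graph whose vertices are the classes of corners
connected by slides, with one edge $e_v$ for each cycle $v$ of $\sigma$. The
edge $e_v$ goes from the class of $x-\hf$ to the class of $x+\hf$, for any
$x\in v$. Visiting the corners in their cyclic order gives a closed directed
walk $\Pi$ in $H$. It passes through every vertex, and it uses $e_v$ exactly
$|v|$ times.

Since $\sigma(\sigma x+n)=x+n$, rotation by $n$ takes slides to reversed slides.
It therefore induces an involution $\iota$ of $H$, which takes $e_v$ to
$e_{\bar v}$ and preserves the directions of edges.

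A \emph{flow} is a real function on the edges whose inflow and outflow agree at
each vertex. It is \emph{odd} if $\iota$ changes its sign. Fix an odd flow $f$
on $H$ with maximal support, and let $\cZ$ be the set of straight curves on
whose edges $f$ vanishes. Let $H'$ be obtained from $H$ by contracting all edges
in the support of $f$. It has $2|\cZ|$ edges and it inherits $\iota$. If $\cZ$
is empty, then $H'$ is a point.

\begin{lem}\label{necklace}
If $\cZ$ is not empty, then $H'$ is a directed cycle and $\iota$ is its
half-turn. The curves in $\cZ$ are alternating, and they all have the same odd
length.
\end{lem}

\begin{proof}
Suppose that $H'$ had a non-zero odd flow. It would extend to a flow $f'$ on
$H$, because the contracted subgraphs are connected. Adding to $f$ a small
multiple of $f'-f'\circ\iota$ would then enlarge its support. So $H'$ has no
such flow, and its boundary map sends odd $1$-chains injectively to odd
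$0$-chains.

Let $H'$ have $N$ vertices, of which $N_0$ are fixed by $\iota$. Comparing
dimensions gives $|\cZ|\le(N-N_0)/2$. On the other hand, the image of $\Pi$
shows that each vertex has an outgoing edge, so $2|\cZ|\ge N$. Hence $N_0=0$ and
each vertex has exactly one outgoing edge. As $\Pi$ visits every vertex, $H'$ is
a directed cycle, and $\iota$ is its rotation of order two.

If $\Pi$ winds $\ell$ times around $H'$, then every curve in $\cZ$ has length
$\ell$. The first half of $\Pi$ joins a vertex of $H'$ to its antipode, and the
second half is the image of the first under $\iota$. So $\ell$ is odd.

Let $\{v,\bar v\}\in\cZ$. Deleting $e_v$ and $e_{\bar v}$ splits $H'$ into two
parts, which $\iota$ exchanges. Colour the corners according to these parts.
Along $\Pi$ the colour changes exactly at the marked letters, in one sense at
$v$ and in the other at $\bar v$. This gives Definition~\ref{alt}(i). An
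unmarked letter $x$ has the same colour as $\sigma x=\bar x+n$, so its colour is
opposite to that of $\bar x$. This gives (ii).
\end{proof}

Let $\Gamma_0\subset\Gamma$ consist of all slides, together with the jumps
across $x\in v$ that have the sign of $f(e_v)$, for all $v$ with $f(e_v)\ne0$.
The components of $\Gamma_0$ correspond to the vertices of $H'$, and they are
strongly connected. Indeed, every slide lies on a directed cycle of slides; and
when the support of a flow is oriented so that the flow is positive, every edge
of the support lies on a directed cycle.

\begin{lem}\label{gcd}
The weights of the closed directed walks in $\Gamma_0$ have greatest common
divisor $1$.
\end{lem}

\begin{proof}
Suppose that a prime $q$ divides them all. By strong connectivity there is a
function $\phi$ from the corners to $\Z/q$ that increases along each edge of
$\Gamma_0$ by the weight of that edge. We are free to add a constant to $\phi$
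on each component.

The difference $\phi(x+\hf)-\phi(x-\hf)$ depends only on the cycle $v$
containing $x$; call it $\delta_v$. It vanishes when $f(e_v)\ne0$. We will
arrange that all $\delta_v$ vanish. Then $\phi$ is constant, which is absurd
because it increases by $1$ along slides.

We may assume that $\cZ$ is not empty. Put $\delta=\sum_v\delta_v$. Summing the
differences of $\phi$ over all letters gives $\ell\delta=0$, where $\ell$ is the
odd length in Lemma~\ref{necklace}. The function $\phi(z)+\phi(z+n)$ of a corner
$z$ is unchanged along the edges of $\Gamma_0$, so it is a function on the
vertices of $H'$. It increases by $\delta_v+\delta_{\bar v}$ along $e_v$, and
summing around $H'$ gives $2\delta=0$. Hence $\delta=0$. Since $H'$ is a cycle,
we can now choose the constants on the components so that every $\delta_v$
vanishes.
\end{proof}

\subsection{From walks to words}

Let $\ell_0$ be the greatest common divisor of the lengths of the straight
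curves.

\begin{lem}\label{seed}
Every residue class modulo $\ell_0$ contains the length of a reduced cyclic word
$w_0$ without sharp turns such that:
\begin{enumerate}[(i)]
\item on each $\gamma\notin\cZ$ there is at least one U-run, and all U-runs on
$\gamma$ lie on the same side;
\item on each $\gamma\in\cZ$ there are exactly two U-runs, one upper and one
lower;
\item there is a Z-run that is longer than all other Z-runs.
\end{enumerate}
\end{lem}

\begin{proof}
For each edge $e_v$ of $H'$, choose one positive jump across a letter of $v$.
Join these jumps, in the cyclic order of $H'$, by walks in $\Gamma_0$ which
together use every edge of $\Gamma_0$. If $\cZ$ is empty, just take a closed
walk that uses every edge of $\Gamma_0$. The resulting closed walk visits all
corners. By Lemma~\ref{gcd}, we can splice in closed walks of $\Gamma_0$ to give
its weight any prescribed residue modulo $\ell_0$.

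Write $\ell_x$ for the length of the cycle containing $x$. Replace each slide
from $x+\epsilon/2$ to $\sigma x+\epsilon/2$ by the run
$(x,1,-\epsilon,\epsilon)$. Replace each jump across $x$ of sign $\epsilon$ by
the run $(x,\ell_x,\epsilon,\epsilon)$. By \eqref{leads}, each run joins the
same corners as the edge it replaces.

Suppose that one run ends at the corner $z$ with sign $\epsilon$. If the next
run begins with sign $\epsilon$, then juxtaposing them produces a turn equal to
$\epsilon$. If it begins with sign $-\epsilon$, insert between them the Z-run
$(y,\ell_y,\epsilon,-\epsilon)$ with $y=z+\epsilon/2$, which leads from $z$ to
$z$.

We obtain a cyclic word whose turns are all $\pm1$, so it is reduced. Its length
is congruent to the weight of the walk modulo $\ell_0$, and its U-runs
correspond to the jumps. Property (i) holds because $f(e_{\bar v})=-f(e_v)$, and
(ii) holds by construction. To obtain (iii), lengthen one Z-run, of direction
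$x$ say, by a multiple of $\ell_x$.
\end{proof}

\begin{prop}\label{construction}
There is a constant $K$ such that, for every large $L$, some primitive word of
length $L$ has $E(w)\le K$.
\end{prop}

\begin{proof}
Fix one word $w_0$ from Lemma~\ref{seed} for each residue, and take the one
whose length $L_0$ is congruent to $L$. Since $\sum\ell(\gamma)=n$, we can write
$L-L_0=\sum_\gamma h_\gamma\ell(\gamma)$ with integers $h_\gamma=L/n+O(1)$.
These are positive for large $L$.

Lengthening a run on $\gamma$ by one period $\ell(\gamma)$ does not affect the
turns. Distribute $h_\gamma$ periods as evenly as possible among the U-runs on
$\gamma$. The resulting word $w$ has length $L$, and it is primitive by
Lemma~\ref{seed}(iii). The numbers $\mu$ and $t$ are bounded. So are the lengths
of the Z-runs, and the differences between the lengths of the U-runs on any one
$\gamma$.

We count tangencies with Lemma~\ref{types}. There are $O(1)$ of type (A) and
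none of type (B). For type (C), consider one of the boundedly many pairs of
runs, possibly equal, on a curve $\gamma$. Let their lengths be $p$ and $p'$.
\begin{itemize}
\item Two Z-runs overlap in only $O(1)$ relative positions.
\item By Lemma~\ref{pairs}(iii), a Z-run can be tangent to a U-run only if it
contains an endpoint of the U-run. This happens in $O(1)$ positions.
\item By Lemma~\ref{pairs}(ii), two U-runs on the same side can be tangent only
if they are nested. This happens in at most $|p-p'|+1=O(1)$ positions.
\item U-runs on opposite sides occur only for $\gamma\in\cZ$, and there is one
such pair for each of these curves. The two runs overlap in at most
$(p+p')/\ell(\gamma)+1=L/n+O(1)$ positions.
\end{itemize}
So $\tau(w)\le|\cZ|L/n+O(1)$. By Lemma~\ref{necklace} we have $|\cZ|\le\rho$,
and \eqref{deficit} completes the proof.
\end{proof}

\section{Periodicity; proof of Theorem~\ref{main}}\label{periodic}

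Let $e(L)$ be the least excess of a primitive word of length $L$. It is bounded,
by Propositions~\ref{stability} and~\ref{construction}. It lies in
$\frac1{2n}\Z$, so it takes finitely many values.

We use the following consequence of the theorem of Ginsburg and Spanier
\cite{gsp}. Suppose that a set of non-negative integer vectors is defined by a
finite Boolean combination of linear inequalities with rational coefficients.
Then its projection to any one coordinate is an eventually periodic set.

\begin{prop}\label{eperiodic}
The function $e(L)$ is eventually periodic.
\end{prop}

\begin{proof}
It suffices to show, for each $K$, that the lengths of the primitive words with
$E(w)\le K$ form an eventually periodic set. We ignore the finitely many
primitive words without turns. By Proposition~\ref{stability}, the others have
bounded $t$ and $\mu$.

They therefore lie in finitely many families of the following kind. We fix the
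number $t$ of runs of positive length, their directions, and the turns between
them. The $i$th run has length $p_i=p_i^0+\ell_iz_i$, where $\ell_i$ is the
length of its straight curve, $p_i^0$ is fixed, and $z\in\Z_{\ge0}^t$ varies. In
a family, $L$ and the $m_j$ are affine functions of $z$. Whether the word is
primitive depends only on which of the $p_i$ are equal.

We claim that on the primitive members of a family $\tau$ is piecewise affine in
$z$, with finitely many pieces defined by rational linear inequalities. We treat
the three types of Lemma~\ref{types} in turn.

(A) Fix the signs of all differences $p_i-p_j$. Take two lifts that turn at a
common vertex. If they share an edge there, follow it; each lift then traverses
a run, starting from one of its endpoints. If the two runs have different
lengths, the lifts separate at the end of the shorter one, and the turn there
determines their order. If the lengths are equal, the lifts reach another pair
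of turns. These turns determine whether the lifts separate, and in which order;
if they do not separate, we repeat the argument. Consequently the signs
determine which pairs of turns belong to the same contact, and which of these
contacts are tangencies. So the number of tangencies of type (A) is constant
once the signs are fixed.

(B) These tangencies are the pairs consisting of a sharp turn and a position
whose chord is a diameter disjoint from it. The number of positions with a given
diameter as chord is affine in $z$.

(C) Fix two runs on a curve of length $\ell$. Their lifts can be written as
$[a,b]$ and $[a'+h\ell,b'+h\ell]$ with $h\in\Z$, where $a,b,a',b'$ are affine in
$z$ and constant modulo $\ell$. If the two runs are the same, we take $[a',b']=[a,b]$
and $h>0$. The order of the four endpoints determines whether the pair is a
tangency of type (C). The values of $h$ giving a particular order in which the
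runs overlap form an interval of integers, whose bounds are maxima or minima of
affine functions of $z$. Their number is piecewise affine.

This proves the claim. As $\mu$ is bounded, only finitely many values of the
integer vector $(nm_j-L)_j$ need to be considered. Prescribing this vector
imposes linear equations on $z$, and it fixes the sum of squares in
\eqref{deficit}. So the pairs $(L,z)$ that describe primitive words with
$E(w)\le K$ are defined by a Boolean combination of linear inequalities. Now
project to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The maximum over primitive words is $\frac{n-1}{2n}L^2-\frac\rho nL-e(L)$, so
only proper powers remain to be considered. Let $L$ be large and not
exceptional. Let $w=u^r$ realize $\si_{\max}(L)$, with $u$ primitive. Then
$\Delta(w)\le\rho L/n+O(1)$.

Suppose that $\Delta(u)=0$. Then $u$ has $\mu=\tau=0$, and Lemma~\ref{turns}
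gives first $s=0$ and then $t=0$. So $u$ is a cycle of $\sigma$ involving every
generator, and $L$ is exceptional, contrary to assumption. Hence
$\Delta(u)\ge\frac1{2n}$, and \eqref{power} gives
\begin{equation}\label{rbound}
\frac{r^2}{2n}-r+1\le\frac{\rho L}n+O(1).
\end{equation}

If $\rho=0$, then \eqref{rbound} bounds $r$ by a constant $R$. The least deficit
at length $L$ is then the minimum of $r^2e(L/r)-r+1$ over the divisors $r\le R$
of $L$. This is an eventually periodic function of $L$.

If $\rho>0$, then \eqref{rbound} gives $r=O(\sqrt L)$, so the length $L/r$ of
$u$ is large. By Proposition~\ref{stability},
$\Delta(u)\ge\frac23\cdot\frac{\rho L}{nr}+1$. Then \eqref{power} gives
$\Delta(w)\ge\frac{2r}3\cdot\frac{\rho L}n$. For large $L$ this forces $r=1$,
and so $c(L)=-e(L)$.
\end{proof}

The exceptional lengths, if there are any, form a residue class, and
Theorem~\ref{bound} gives $\si_{\max}$ on it. Corollary~\ref{limit} follows.

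\section{Exact values}\label{exact}

\subsection{Opposite sides glued; proof of Theorem~\ref{symmetric}}

In this subsection $\bar x=x+n$, and $a_1,\dots,a_n$ are the letters
$0,\dots,n-1$. The letters of a reduced bi-infinite path can be represented by
integers $\alpha_i$ with $|\alpha_{i+1}-\alpha_i|<n$. We call these the
\emph{angles} of the path.

\begin{lem}\label{sign}
Let $\alpha_i$ and $\beta_i$ be the angles of two paths whose $p$th edges end at
the same vertex. Suppose that, for some $q>p$, we have $\alpha_p<\beta_p$,
$\alpha_i=\beta_i$ for $p<i<q$, and $\alpha_q>\beta_q$. Then the common vertices
of the paths are exactly the ends of the edges numbered $p,\dots,q-1$, and the
paths are unlinked.
\end{lem}

\begin{proof}
If $q=p+1$, then $\alpha_p-n<\beta_p-n<\beta_q<\alpha_q<\alpha_p+n$, so the two
chords are disjoint. If $q>p+1$, then
\begin{gather*}
\alpha_{p+1}<\alpha_p+n<\beta_p+n<\alpha_{p+1}+2n,\\
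\alpha_{q-1}-n<\beta_q<\alpha_q<\alpha_{q-1}+n.
\end{gather*}
So the paths separate at both ends of the common segment. The four edges leaving
that segment belong, in cyclic order, to the first, second, second and first
path.
\end{proof}

\begin{prop}\label{tausym}
Every primitive word of length $L$ has $\tau(w)\ge L-1$. Equality holds for
$a_1^{m_1}\cdots a_n^{m_n}$ when at least two of the exponents $m_i\ge0$ are
positive.
\end{prop}

\begin{proof}
Let $\theta_i$ be the angles of $w$, so that $\theta_{i+L}=\theta_i+2nW$ for
some integer $W$. We count tangencies with the two lifts ordered; there are
$2\tau(w)$ of these. Each common vertex of an ordered contact gives a pair of
positions in $(\Z/L)^2$, and we use these pairs to tell contacts apart.

Suppose that $W=0$, and let $0<j<L$. The periodic sequence
$\theta_i-\theta_{i+j}$ has sum zero over a period. It is not identically zero,
because $w$ is primitive. So it changes sign at least twice in each period. By
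Lemma~\ref{sign}, each sign change gives an ordered tangency, whose pairs of
positions are $(i,i+j)$ for $p\le i<q$. These tangencies are all different, and
so $2\tau(w)\ge2(L-1)$.

Suppose that $W\ne0$, and let $0\le j<L$. The sequence
$g(i)=\theta_i-\theta_{j-i}-n$ satisfies $g(i+L)=g(i)+4nW$, so $g-2nh$ changes
sign for both $h=0$ and $h=1$. The numbers $\theta_{j-i}+n+2nh$ are the angles
of a lift traversed backwards. Lemma~\ref{sign} thus gives, for each $h$, an
ordered tangency whose pairs of positions are $(i,j-1-i)$ for $p\le i<q$.

Different values of $j$ give different tangencies. For fixed $j$, the number
$2nh$ is the only multiple of $2n$ in the closed interval between $g(p)$ and
$g(p+1)$. Changing $p$ by a multiple of $L$ shifts this interval by a multiple
of $4n$. So $h=0$ and $h=1$ have different values of $p$ modulo $L$, and they
give different tangencies. Hence $2\tau(w)\ge2L$.

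Finally let $w=a_1^{m_1}\cdots a_n^{m_n}$, and take
$0\le\theta_1\le\dots\le\theta_L<n$. All lifts traverse any common edge in the
same direction. So every ordered contact corresponds to two successive non-zero
terms of one of the sequences $\theta_i-\theta_{i+j}$. If these terms have the
same sign, the comparison made in Lemma~\ref{sign} shows that the lifts are
linked; for a single common vertex the order is, up to exchanging the paths,
$\alpha_p-n<\beta_p-n<0\le\alpha_q<\beta_q<n$. The sequence is non-positive for
$1\le i\le L-j$ and non-negative for $L-j<i\le L$. It therefore changes sign
exactly twice in each period, and $\tau(w)=L-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symmetric}]
For a given $L$, the sum $\sum_{i<i'}m_im_{i'}$ is largest when the $m_i$ differ
by at most one. Its value is then the Tur\'an number
$T(L)=\frac{n-1}{2n}L^2-\frac{j(n-j)}{2n}$. By Propositions~\ref{count}
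and~\ref{tausym}, the maximum over primitive words is $T(L)-L+1$.

Now let $w=u^r$ with $r\ge2$ and $u$ primitive of length $p$. If $p=1$, then
$\si(w)=L-1$. If $p\ge2$, then $L\ge r+2$. Since $r^2T(p)\le T(L)$,
\begin{align*}
\si(w)&\le r^2\bigl(T(p)-p+1\bigr)+r-1\\
&\le T(L)-L+1-(r-1)(L-r-2)\le T(L)-L+1.\qedhere
\end{align*}
\end{proof}

\subsection{Odd length words in the doubly-punctured plane; proof of
Theorem~\ref{odd}}

\begin{proof}[Proof of Theorem~\ref{odd}]
Here $a,A,b,B$ are $0,1,2,3$, the cycles of $\sigma$ are $aB$ and $Ab$, and no
turn is sharp. Let $u$ be primitive of odd length $p$. By
Proposition~\ref{count}, $\si(u)\le(p^2-1)/4$, with equality exactly when
$|m_1-m_2|=1$ and $\tau(u)=0$.

Assume equality. Equation \eqref{eta} for $x=0$ and $x=1$ reads
$m_1-m_2=\eta_0-\eta_1=\eta_1+\eta_0$. So $\eta_1=0$ and $\eta_0=\pm1$. Since
$\tau(u)=0$, we also have $y_0y_2=y_1y_3=0$. Hence $u$ has exactly one turn. It
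is then a single run of odd length, that is, one of the four words listed.

Conversely, each of these words is a single U-run. By Lemmas~\ref{types}
and~\ref{pairs}(ii) it has no tangencies, so it attains equality.

A word of odd length $L$ is $u^r$ with $u$ primitive and $r$ odd, and
\[
\si(u^r)\le\frac{L^2-r^2}4+r-1=\frac{L^2-1}4-\frac{(r-1)(r-3)}4 .
\]
Thus $\si(u^r)\le(L^2-1)/4$, with equality exactly when $u$ is one of the listed
words and $r$ is $1$ or $3$.
\end{proof}

\end{document}
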